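# Fast-Forwarding Chains of Coupled Harmonic Oscillators: From Green's Functions to Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dsouza et al. (arXiv:2603.05479) implemented the oscillator algorithm of Babbush et al. for linear spring–mass chains. The size of their circuits grows at least linearly with the evolution time $t$. We make this dependence polylogarithmic for every chain. If a chain of $N$ oscillators has a description of size $S$, its evolution is implemented to error $\epsilon$ with $S\,\mathrm{polylog}(Nt/\epsilon)$ gates and polylogarithmic depth. This is optimal up to polylogarithmic factors. The benchmark chains of Dsouza et al., media with a fixed number of layers, and Fibonacci chains all have $S=O(\log N)$. For an arbitrary chain, a second implementation needs only polylogarithmically many reads of a table of nearly linear size. Both implementations block-encode the resolvent of the Hamiltonian and assume no spectral gap. As applications, we sample normal frequencies to exponential precision, prove an exponential oracle separation for estimating kinetic energy on a chain, and fast-forward stratified three-dimensional media.

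## 1 Introduction

A quantum computer can store the positions and velocities of $N$ coupled oscillators in $O(\log N)$ qubits. Building on work on the wave equation [1], Babbush et al. [2] showed that Newton's equations then become a Schrödinger equation, which can be simulated at a cost nearly linear in the time $t$. For networks with long-range couplings, this gives an exponential speedup.

Subsequent work has turned the algorithm into circuits for physical systems. Dsouza et al. [3] treat linear chains with unequal masses and springs. Their preferred implementation combines sparse state preparation with quantum singular value transformation (QSVT), and they expect it to retain the exponential speedup. Shokry et al. [4] reach $O(\log N)$ gates per time step for media with a fixed number of segments.

The cost of these methods is at least linear in $t$. A wave needs time of order $N$ to cross a chain, so simulating one crossing takes exponentially many gates in $\log N$. Moreover, Sakamoto and Fujii [5] simulate geometrically local systems classically in time $\mathrm{poly}(t,\log N)$, given sampling and query access to the initial state. In that setting, a cost linear in $t$ permits only a polynomial speedup. Bösch et al. [6] estimate it to be quadratic in one dimension.

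Simulation at cost $\mathrm{polylog}(t)$ is called exponential fast-forwarding [7, 8]. It is available when the eigenvalues are known and the eigenbasis has an efficient circuit, as for uniform media [9] and special families of orthogonal polynomials [10, 11]. Interfaces and defects destroy these structures. To our knowledge, no such result was known for general layered chains.

In this work we fast-forward chains without constructing their eigenbasis. The resolvent of a chain has off-diagonal blocks of rank one. Conservation of energy flux lets us prepare the vectors in those blocks efficiently. The resulting block-encoding stays cheap even exponentially close to the spectrum, so it can be used to measure a frequency one bit at a time.

Our contributions are the following.

- We implement the evolution of any chain of description size $S$ with $S\,\mathrm{polylog}(Nt/\epsilon)$ gates, including the cost of all oracles (Theorem 1). For the chains of Ref. [3], this is an exponential improvement in $t$.
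- For arbitrary masses and springs, we reduce the evolution to polylogarithmically many table reads, and hence to $\sqrt N\,\mathrm{polylog}(Nt/\epsilon)$ T gates (Theorem 2).
- We prove an exponential quantum speedup for kinetic-energy estimation on a chain, with oracle access to the initial velocities and the measured subset (Theorem 3).

Several ingredients are borrowed. The rank-one structure goes back to Gantmacher and Krein [12]. Nguyen, Kiani and Lloyd [13] block-encoded hierarchical kernel matrices level by level. Tong et al. [14] block-encoded inverses directly for matrices that are easy to diagonalize. Bisection for eigenvalues appears in Refs. [15, 16], and the passage from energy measurement to fast-forwarding is due to Atia and Aharonov [7]. The new step is an efficient block-encoding of the resolvent of an inhomogeneous chain, at a cost polylogarithmic in its condition number.

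Section 2 sets up the model. Sections 3 and 4 give the two implementations, Section 5 the applications, and Section 6 the conclusions. Appendices A and B contain the remaining proofs. All results are analytical.

## 2 Model

Take $N=2^n$ masses $m_j>0$, $0\le j<N$, with wall springs $\kappa_{jj}\ge0$ and couplings $\kappa_{j,j+1}\ge0$, where $\kappa_{N-1,N}=0$. Let $T$ be the total energy. We use the encoding of Ref. [2] and give oscillator $j$ a *cell* of four basis states:

$$
|\psi\rangle=\frac1{\sqrt{2T}}\sum_j\Big(\sqrt{m_j}\,\dot x_j|4j\rangle+i\sqrt{\kappa_{jj}}\,x_j|4j+1\rangle+i\sqrt{\kappa_{j,j+1}}\,(x_j-x_{j+1})|4j+3\rangle\Big).
$$

This takes $n+2$ qubits. A relabeling with $O(n)$ gates converts it to the $(2n+1)$-qubit register of Ref. [3]. Newton's equations give $|\psi(t)\rangle=e^{-itH}|\psi(0)\rangle$, where $H$ is real symmetric and its only nonzero entries on or above the diagonal are

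$$
H_{4j,4j+1}=-\sqrt{\frac{\kappa_{jj}}{m_j}},\qquad
H_{4j,4j+3}=-\sqrt{\frac{\kappa_{j,j+1}}{m_j}},\qquad
H_{4j+3,4j+4}=\sqrt{\frac{\kappa_{j,j+1}}{m_{j+1}}}. \tag{1}
$$

The absolute row sums of the stiffness matrix are at most $5\kappa_{\max}$, so $\|H\|^2\le5\kappa_{\max}/m_{\min}$. Unless stated otherwise, we choose the unit of time so that this bound equals one. We take $t\ge2$ and $\epsilon\le1/2$, and put

$$\Lambda=\log_2(Nt/\epsilon).$$

A circuit *implements the evolution* if, for every unit vector $|\psi\rangle$, it maps $|\psi\rangle|0\rangle$ to within $\epsilon$ of $(e^{-itH}|\psi\rangle)|0\rangle$. As in Ref. [3], we count CNOT and single-qubit gates.

**The underlying tree.** Regard the index pairs in Eq. (1) as edges, even when their weight vanishes. Add the edges $\{4j+2,4j+3\}$ with weight zero. The result is a tree on $\{0,\dots,4N-1\}$. A *dyadic interval* is a set of the form $\{a2^k,\dots,(a+1)2^k-1\}$. It is a single vertex, half a cell, or a run of cells. In each case it is connected and at most three edges leave it. If it is not a single vertex, exactly one edge joins its two halves.

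**Description size.** Write the chain as a word whose $j$-th letter is $(m_j,\kappa_{jj},\kappa_{j,j+1})$. A *description of size $S$* is a list of $S$ words ending in the chain, each being a single letter or the concatenation of two earlier words. Such a list is also called a straight-line program.

Every chain has $S\le2N$. By repeated doubling, a chain of $s$ layers, each periodic with period at most $p$, has $S=O(s(p+n))$. The benchmark chains of Ref. [3] therefore have $S=O(n)$. So do Fibonacci and Thue–Morse chains, by their defining recursions.

## 3 Implementation I: Resolvent-Based Framework

For $z=\omega+i\eta$ with $|\omega|\le1$ and $0<\eta\le1$, define the resolvent, or Green's function,

$$G=(H-z)^{-1}.$$

It satisfies $G^{\mathsf T}=G$ and $\|\eta G\|\le1$. We first compute its entries, then block-encode it, and finally use it to evolve the state.

### 3.1 Oracle-Based Encoding of the Green's Function

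Let $\omega$ and $\eta\ge2^{-b}$ be fixed-point numbers with $b$ fractional bits. The chain enters the evolution circuit only through the reversible computation

$$
O_G|\omega,\eta,x,y\rangle|0\rangle=|\omega,\eta,x,y\rangle|\tilde G_{xy}\rangle,\qquad|\tilde G_{xy}-G_{xy}|\le2^{-b}.
$$

**Lemma 1.** *Given a description of size $S\le2N$, the oracle $O_G$ can be implemented with $S\,\mathrm{poly}(n,b)$ gates in depth $\mathrm{poly}(n,b)$.*

The circuit joins the Green's functions of subchains, one concatenation at a time. Appendix A.1 gives the construction and its error analysis.

### 3.2 Initial State Preparation

If only $d$ oscillators are initially displaced or moving, then $|\psi(0)\rangle$ has at most $4d$ nonzero amplitudes. As proposed in Ref. [3], we prepare such a state directly, which takes $O(dn)$ gates [17]. Nothing below depends on the initial state.

### 3.3 Block-Encoding of the Resolvent

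For a vector $g$ and an index set $J$, let $g_J$ be the vector obtained by setting the entries outside $J$ to zero.

**Lemma 2.** *Let a dyadic interval have halves $L$ and $R$, joined by the edge $\{p,q\}$ with $q\in R$. Put $g=G|q\rangle$. Then $|g_q|\ge\eta/5$, and*

$$G_{xy}=\frac{g_xg_y}{g_q}\qquad(x\in L,\ y\in R). \tag{2}$$

*Furthermore, for every index set $J$,*

$$\eta\|g_J\|^2=\mathbf 1[q\in J]\,\mathrm{Im}\,g_q+\sum_{x\in J,\ y\notin J}H_{xy}\,\mathrm{Im}(\bar g_xg_y). \tag{3}$$

*Proof.* Take the inner product of $g_J$ with the equation $(H-z)g=|q\rangle$. The terms $\bar g_xH_{xy}g_y$ with $x,y\in J$ have a real sum, so the imaginary part is Eq. (3). When $J$ is the whole index set, this gives

$$\mathrm{Im}\,g_q=\eta\|g\|^2\ge\eta/\|H-z\|^2\ge\eta/5.$$

Next, let $G'$ be the resolvent with the edge $\{p,q\}$ deleted. The deletion disconnects $L$ from $R$, so $G'_{xy}=G'_{xq}=0$ for $x\in L$ and $y\in R$. The resolvent identity then gives $G_{xy}=-G'_{xp}H_{pq}G_{qy}$. Setting $y=q$ shows that $-G'_{xp}H_{pq}=g_x/g_q$. Since $G_{qy}=g_y$, Eq. (2) follows. ∎

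Equation (3) balances the energy absorbed in $J$ against the flux through its boundary. For a dyadic interval, it expresses a sum of possibly exponentially many squares through at most seven entries of $G$.

A unitary is an $(\alpha,\delta)$-*block-encoding* of $Q$ if $\alpha$ times its block with all ancillas in $|0\rangle$ is within $\delta$ of $Q$ in operator norm.

**Lemma 3.** *Let $f(u)=u/(1+u^2)$. The Hermitian operator*

$$Q(\omega,\eta)=\frac\eta2(G+G^\dagger)=f\Big(\frac{H-\omega}{\eta}\Big)$$

*has an $(n+3,\delta)$-block-encoding that uses $O(n)$ calls to $O_G$ and $\mathrm{poly}(n,b)$ other gates. Beyond the bits needed to specify $\omega$ and $\eta$, precision $b=O(\log(N/(\eta\delta)))$ suffices. The value of $\omega$ may be held in a quantum register.*

*Proof.* We give the construction in exact arithmetic. Rounding errors are bounded in Appendix A.2.

*Step 1: splitting into levels.* Any two distinct indices lie in opposite halves of exactly one dyadic interval. Hence

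$$\eta G=\sum_{k=0}^{n+2}Y_k. \tag{4}$$

Here $Y_0$ is the diagonal, and $Y_k$ contains the blocks between the two halves of each dyadic interval $I$ of length $2^k$.

For such an interval take $L$, $R$ and $g$ from Lemma 2, and set $\hat g_J=g_J/\|g_J\|$. If $g_J=0$, any unit vector on $J$ will do. By Eq. (2) and symmetry,

$$Y_k=\sum_{|I|=2^k}c_I\big(\hat g_L\hat g_R^{\mathsf T}+\hat g_R\hat g_L^{\mathsf T}\big),\qquad c_I=\frac{\eta\|g_L\|\|g_R\|}{g_q}.$$

The number $|c_I|$ is the norm of a submatrix of $\eta G$. Thus $|c_I|\le1$, however small $\eta$ is.

*Step 2: preparing the vectors.* We build a unitary $P_k$ that maps the first basis state of each half $J$ to $\hat g_J$, using the method of Grover and Rudolph [18]. Go through the lowest $k-1$ qubits, most significant first. At each qubit, the higher bits identify $I$, and hence $g$. They also identify a dyadic subinterval, with halves $J'$ and $J''$. Apply the real rotation whose angle satisfies

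$$(\cos\theta,\sin\theta)\propto(\|g_{J'}\|,\|g_{J''}\|).$$

After the last rotation, multiply each $|x\rangle$ by the phase of $g_x$.

By Eq. (3), each angle is computed and uncomputed with $O(1)$ calls to $O_G$. So $P_k$ costs $O(n)$ calls. Its transpose has the same cost: reverse the order of the factors and negate the rotation angles.

*Step 3: assembling the levels.* Let $X_k$ flip the $k$-th lowest qubit. Let $D_k$ be diagonal, with entry $c_I$ at the first index of each half of $I$ and zero elsewhere. Then

$$Y_k=P_kX_kD_kP_k^{\mathsf T}.$$

This also holds for $k=0$, with $P_0=X_0=\mathbb I$ and $D_0=Y_0$. The entries of $D_k$ have modulus at most one and cost $O(1)$ calls to compute. A controlled rotation of one ancilla and a phase therefore block-encode $D_k$, and hence $Y_k$, with normalization one.

A single circuit handles all levels. It holds $k$ in a register and sets the rotation angles to zero outside the lowest $k-1$ qubits. Preparing and unpreparing a uniform superposition of the $n+3$ values of $k$ block-encodes the sum (4) with normalization $n+3$. One more ancilla averages this unitary with its adjoint and gives $Q$. ∎

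### 3.4 Hamiltonian Simulation

We use the following result of Gilyén et al. [19, Corollary 62]. Given an $(\alpha,\delta/(2|s|))$-block-encoding of a Hermitian $Q$, one can build a $(1,\delta)$-block-encoding of $e^{isQ}$. It takes $O(\alpha|s|+\log(1/\delta))$ uses of the encoding, its inverse or its controlled version. The number of extra gates per use is linear in the number of ancillas. We need this only for $s=\pm\pi$.

**Lemma 4.** *There are $K=O(\log(t/\epsilon))$ and $\mu=O(\log(K/\epsilon))$ such that the evolution can be implemented with*

$$O\big(n(n+\mu)\mu K\big)=O(\Lambda^4)$$

*calls to $O_G$ at precision $b=O(\Lambda)$, and $\mathrm{poly}(\Lambda)$ other gates.*

*Proof.* We define a circuit $\mathcal M$ that measures the frequency coherently. Start with $\omega_0=0$ and $\eta_0=1$, and let $\mu$ be odd. For $k=0,\dots,K-1$:

1. On $\mu$ fresh qubits, run Hadamard tests for the imaginary part of $e^{i\pi Q(\omega_k,\eta_k)}$, without measuring.
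2. Compute the majority $v_k\in\{\pm1\}$ of the outcomes.
3. Compute $\omega_{k+1}=\omega_k+v_k\eta_k/4$, and set $\eta_{k+1}=3\eta_k/4$.

For every sequence of outcomes, $|\omega_k|+\eta_k\le1$, and both numbers have at most $2K$ fractional bits.

Suppose first that the exponentials are exact and that the input is an eigenvector $|\lambda\rangle$ of $H$. Every operation on the system is a function of $H$, so

$$\mathcal M|\lambda\rangle|0\rangle=|\lambda\rangle|\chi_\lambda\rangle.$$

After its test, each test qubit serves only as a control. We may therefore compute the distribution of the record $|\chi_\lambda\rangle$ as though each test were measured at once.

Assume that $u=(\lambda-\omega_k)/\eta_k$ lies in $[-1,1]$, as it does for $k=0$. The same property holds in round $k+1$ unless $v_ku<-1/2$. Each test returns $+1$ with probability $(1+\sin\pi f(u))/2$. For $1/2\le|u|\le1$ we have $2/5\le|f(u)|\le1/2$, so a test disagrees with the sign of $u$ with probability at most

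$$\tfrac12\big(1-\sin(2\pi/5)\big)<\tfrac1{40}.$$

The majority then disagrees with probability at most $2^\mu40^{-\mu/2}=10^{-\mu/2}$. A union bound over the rounds gives

$$\Pr\big[|\omega_K-\lambda|>(3/4)^K\big]\le K\,10^{-\mu/2}. \tag{5}$$

To evolve the state, apply $\mathcal M$, then the phase $e^{-it\omega_K}$, then $\mathcal M^\dagger$. Since $\omega_K=\sum_kv_k\eta_k/4$, the phase is a product of $K$ single-qubit gates. By Eq. (5), the output is within

$$t(3/4)^K+2\big(K\,10^{-\mu/2}\big)^{1/2}$$

of $e^{-it\lambda}|\lambda\rangle|0\rangle$. Choose $K$ and $\mu$ so that each term is at most $\epsilon/4$. The error vectors for orthogonal eigenvectors are orthogonal, so the bound $\epsilon/2$ holds for every input state.

Finally, replace each of the $2K\mu$ controlled exponentials by a controlled $(1,\delta)$-block-encoding on fresh ancillas. Because the target is unitary, each replacement changes the state by at most $\sqrt{2\delta}$. With $\delta=(\epsilon/(8K\mu))^2$, the total change is below $\epsilon/2$.

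By Lemma 3 and Ref. [19], each exponential costs $O(n(n+\log(1/\delta)))=O(n(n+\mu))$ calls. The required precision is $b=O(n+K+\mu)=O(\Lambda)$. ∎

### 3.5 Resource estimation

Lemmas 1 and 4 together prove our main result.

**Theorem 1.** *For every chain with a description of size $S$, the evolution $e^{-itH}$ can be implemented to error $\epsilon$ by an explicit circuit with $S\,\mathrm{poly}(\Lambda)$ gates and depth $\mathrm{poly}(\Lambda)$, where $\Lambda=\log_2(Nt/\epsilon)$.*

For the chains and initial conditions of Ref. [3], the whole preparation of $|\psi(t)\rangle$ thus takes $\mathrm{polylog}(Nt/\epsilon)$ gates. This is consistent with the no-fast-forwarding theorem [20], which concerns black-box access to the entries of $H$. Our circuit is compiled from a description of the chain.

The linear dependence on $S$ is necessary. For $S\le N$, take uncoupled unit masses, with $\kappa_{jj}\in\{1,4\}$ for $j<S$ and $\kappa_{jj}=4$ otherwise. These $2^S$ chains have descriptions of size $O(S+n)$. At the unscaled time $\pi$, the evolution multiplies $|4j\rangle$ by $\cos(\pi\sqrt{\kappa_{jj}})=\pm1$. No circuit can approximate two of these evolutions to error $1/2$. Over a fixed finite gate set there are only $2^{O(g\log(g+n))}$ circuits with $g$ gates. Hence some of these chains need $\Omega(S/\log(S+n))$ gates.

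## 4 Implementation II: A Table-Based Alternative

A disordered chain may have no short description. Then the mass and spring oracles of Refs. [2, 3] are already tables with $\Theta(N)$ entries, and QSVT reads them order $t$ times. A slightly larger table removes this factor of $t$.

**Theorem 2.** *For every chain there is a classical table of $N\,\mathrm{poly}(\Lambda)$ bits with which the evolution can be implemented using $\mathrm{poly}(\Lambda)$ coherent reads and $\mathrm{poly}(\Lambda)$ other gates. The table can be computed in time $\mathrm{poly}(N,\Lambda)$. Consequently, the evolution has a Clifford+T circuit with $\sqrt N\,\mathrm{poly}(\Lambda)$ T gates.*

*Proof.* By Lemma 4, it suffices to implement $O_G$. Describe the chain by the complete binary tree on its cells. The procedure of Appendix A.1 then needs $O(n)$ entries of $H$, which we store. It also needs, for $O(n)$ subchains in this tree, the $2\times2$ restriction of the subchain's resolvent to its end vertices, to $O(nb)$ bits.

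We obtain these restrictions from a multipole expansion [21]. Each has the form

$$\sum_\lambda\frac{W_\lambda}{\lambda-z},\qquad\sum_\lambda\|W_\lambda\|=2.$$

The sum runs over an orthonormal eigenbasis of the subchain, and $W_\lambda$ is the outer product of the eigenvector's two end components.

Divide $[-1,1]$ into bins by repeated halving. Call a bin with center $c$ and half-width $r$ *admissible* if $|z-c|\ge2r$. Starting from $[-1,1]$, split every inadmissible bin. At most two bins of each width are inadmissible, and every bin with $r\le\eta/2$ is admissible. We thus get a partition into $O(b)$ admissible bins. On each of them,

$$
\sum_{\lambda\in\text{bin}}\frac{W_\lambda}{\lambda-z}
=-\frac1{z-c}\sum_{k\ge0}\Big(\frac r{z-c}\Big)^k\underbrace{\sum_{\lambda\in\text{bin}}W_\lambda\Big(\frac{\lambda-c}r\Big)^k}_{\text{independent of }z}.
$$

Keeping $p$ terms gives total error at most $2^{2-p}/\eta$, so $p=O(nb)$ suffices.

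Store the first $p$ inner sums, to $O(p)$ bits, for every subchain and every nonempty bin of half-width at least $2^{-b-1}$. A subchain of $\ell$ cells has $O(\ell b)$ such bins, so there are $O(Nnb)$ records in all. Keep them sorted. Binary search then finds a record, or shows that its bin is empty, in $O(n+\log b)$ reads.

The table is computed by diagonalizing the subchains. A decomposition with backward error $2^{-O(nb)}$ suffices, because a perturbation of norm $\xi$ changes a resolvent by at most $\xi/\eta^2$. In particular, close eigenvalues need not be resolved.

Finally, a word from a table of $M$ bits can be read with $O(\sqrt M)$ T gates when words are of polylogarithmic length [22]. Compiling the remaining $\mathrm{poly}(\Lambda)$ gates into Clifford+T adds only $\mathrm{poly}(\Lambda)$ more. ∎

The table below compares the costs of evolution, with factors of $\mathrm{poly}(\Lambda)$ omitted. The QSVT column assumes the same table-reading circuits.

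| Chain | Resource | QSVT [2, 3] | This work |
|---|---|---|---|
| $S=\mathrm{poly}(n)$, including the chains of [3] | gates | $t$ | $1$ |
| arbitrary | gates | $tN$ | $N$ |
| arbitrary | depth | $t$ | $1$ |
| arbitrary | table reads | $t$ | $1$ |
| arbitrary | T gates | $t\sqrt N$ | $\sqrt N$ |

## 5 Physical Applications

### 5.1 Sampling of normal frequencies

The nonzero eigenvalues of $H$ are $\pm\omega_\alpha$, where the $\omega_\alpha$ are the normal frequencies. Projecting $|\psi\rangle$ onto the eigenspace $H^2=\omega_\alpha^2$ keeps exactly the part of the motion with that frequency. The squared norm of the projection is therefore the fraction of the total energy at that frequency.

Run $\mathcal M$ and measure $|\omega_K|$. By Eq. (5), this samples a normal frequency, weighted by its share of the energy. Resolution $\Delta$ and failure probability $\epsilon$ cost $S\,\mathrm{polylog}(N/(\Delta\epsilon))$ gates. Ref. [3] instead locates peaks in the Fourier transform of the kinetic energy, which requires evolution times of order $1/\Delta$. We claim no advantage over classical methods for this task.

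### 5.2 Kinetic energy of a subset

Let $E_{\mathcal V}=\frac12\sum_{j\in\mathcal V}m_j\dot x_j^2$. Consider the following case of the estimation problem in Ref. [2]. The masses start at their equilibrium positions with $\sqrt{m_j}\,\dot x_j(0)=\sigma_j\in\{\pm1\}$. The signs $\sigma_j$ and membership in $\mathcal V$ are given by oracles. The task is to estimate $E_{\mathcal V}(t)/T$ within $0.05$, with probability at least $2/3$.

**Theorem 3.** *For every chain with $S=\mathrm{poly}(n)$ and every $t\le2^{\mathrm{poly}(n)}$, a quantum algorithm solves this problem with $O(1)$ oracle queries and $\mathrm{poly}(n)$ gates. For one such chain and one such time, every randomized classical algorithm needs $\Omega(2^{n/3}/n)$ queries.*

For the upper bound, prepare $N^{-1/2}\sum_j\sigma_j|4j\rangle$ with one query, apply Theorem 1, and measure. A second query tests whether the outcome is $4j$ with $j\in\mathcal V$. Up to the simulation error, this event has probability $E_{\mathcal V}(t)/T$. A constant number of repetitions gives the estimate.

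The lower bound is proved in Appendix B. It also holds with sampling access to the initial state, since the sampled oscillator is uniform whatever the signs are. The hard instance is a uniform chain, which Fourier methods can also evolve. Theorem 1 shows that the quantum cost remains polynomial when layers and defects are added.

### 5.3 Waves in stratified media

Stack $N$ periodic $N\times N$ planes of oscillators with scalar displacements and no wall springs. Let plane $j$ have masses $m_j$, in-plane springs $\kappa_j^{\parallel}$, and springs $\kappa_{j,j+1}$ to the next plane. Store the two in-plane spring amplitudes in slots $4j+1$ and $4j+2$.

Apply the quantum Fourier transform within the planes. At wave vector $k=(k_1,k_2)$, these two amplitudes are proportional to $(\kappa_j^\parallel)^{1/2}(1-e^{ik_a})x_j(k)$ for $a=1,2$. A $2\times2$ unitary depending only on $k$ rotates them into slot $4j+1$. The Hamiltonian becomes a direct sum over $k$ of chains of the form (1), with wall springs

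$$\kappa_{jj}=4\kappa_j^\parallel\big(\sin^2(k_1/2)+\sin^2(k_2/2)\big).$$

Choose the unit of time using the largest of these springs. In Lemma 1, the register $k$ is just an extra input to the single-cell resolvents. Theorem 1 therefore holds for this medium of $N^3$ oscillators, with $S$ the description size of its sequence of planes.

## 6 Summary and conclusion

We have shown that the gate cost of evolving a linear chain is governed by the size of its description, and depends only polylogarithmically on time. This improves the time dependence of the implementations in Ref. [3] exponentially, and the gate count is optimal up to polylogarithmic factors. It also gives a rigorous version of the exponential speedup expected there.

The improvement is asymptotic. Our circuits use substantial arithmetic and up to $S\,\mathrm{poly}(\Lambda)$ ancillas, so QSVT remains preferable at short times. We have not optimized the logarithmic factors or located the crossover. The classical lower bound uses an extended initial state, and we do not prove hardness for sparse ones. Media that vary in several directions also remain open, because the off-diagonal blocks of their resolvents can have large rank.

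## A Appendix: Implementation I

### A.1 Evaluation of the Green's Function

We prove Lemma 1 by a form of the recursive Green's function method. A straight-line program of size $S$ for a word of length $N$ can be converted, in linear time, into one of size $O(S)$ and height $O(\log N)$ [23]. We assume this has been done.

For a subword $w$, let $H_w$ be the principal submatrix of $H$ on its cells, and put $G_w=(H_w-z)^{-1}$. By Eq. (1), these matrices depend only on the word and not on its position. *Mark* the first and last vertices of $w$, together with the requested indices $x,y$ if they lie in $w$. We compute $G_w$ on its marked vertices. For a single letter this is a $4\times4$ inversion.

**Joining two subchains.** If $w=w_1w_2$, then $H_w=(H_{w_1}\oplus H_{w_2})+V$. Here $V$ is the single edge from the last vertex of $w_1$ to the first vertex of $w_2$. Let $X$ be the union of the two marked sets, so that $|X|\le6$. Let $\Gamma$ be the restriction of $G_{w_1}\oplus G_{w_2}$ to $X$. Since $V$ is supported in $X$, the two resolvent identities give

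$$G_w|_X=(\mathbb I+\Gamma V)^{-1}\Gamma,\qquad(\mathbb I+\Gamma V)^{-1}=\mathbb I-G_w|_X\,V. \tag{6}$$

**Precision.** We have $\|\Gamma\|\le1/\eta$ and $\|V\|\le1$. The second identity in Eq. (6) bounds the norm of the inverse by $2/\eta$.

Suppose $\Gamma$ and $V$ have errors at most $\xi\le\eta^2/12$. Then $\Gamma V$ has error at most $3\xi/\eta$, the inverse has error at most $24\xi/\eta^3$, and $G_w|_X$ has error $O(\xi/\eta^4)$. We evaluate each join in exact rational arithmetic and then round. As $\eta\ge2^{-b}$, each join loses $O(b)$ bits, and so does each single-letter inversion. The height is $O(n)$, so $O(nb)$ working bits suffice.

**The circuit.** First compute the $2\times2$ end-vertex restriction of $G_w$ for all $O(S)$ words in the description. Words of equal height are processed in parallel, with shared data copied by CNOT trees.

Next, locate $x$ and $y$ by descending from the full word and comparing with the stored word lengths. Only the $O(n)$ subwords on these two paths have additional marks. Recompute them from the bottom up with Eq. (6). Each step selects its data from the $O(S)$ stored records, using a multiplexer of depth $O(\log S)$ per bit.

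Finally, copy out $G_{xy}$ and uncompute. The total is $S\,\mathrm{poly}(n,b)$ gates in depth $\mathrm{poly}(n,b)$. ∎

### A.2 Finite Precision in the Block-Encoding

We complete the proof of Lemma 3. Put $\xi=2^{-b}\le\eta/10$, and compute all angles and phases from the available data to accuracy $\xi$.

Fix an interval $I$ and its vector $g$, and write $\nu_J=\|g_J\|\le1/\eta$. Equation (3) gives $\nu_J^2$ with error $O(\xi/\eta^2)$. The square root of the positive part of this estimate gives $\nu_J$ with error $O(\zeta)$, where $\zeta=\sqrt\xi/\eta$.

An angle may be inaccurate when $\nu_J$ is small, but it then carries little weight. Indeed, if $\tilde u=\|\tilde u\|w$ with $w$ a unit vector, the triangle inequality gives

$$\big\|u-\|u\|w\big\|\le2\|u-\tilde u\|. \tag{7}$$

Let $w_J$ be the unit vector on $J$ defined by the computed angles. On a single vertex it is the computed phase. Otherwise $w_J=\cos\theta\,w_{J'}+\sin\theta\,w_{J''}$. Put $e_J=\|g_J-\nu_Jw_J\|$.

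By Eq. (7), $e_J=O(\zeta)$ on a single vertex. Applying Eq. (7) to $u=(\nu_{J'},\nu_{J''})$ gives

$$e_J\le e_{J'}+e_{J''}+O(\zeta).$$

Thus $e_L,e_R=O(N\zeta)$. Since $\eta/|g_q|\le5$,

$$\Big\|c_Iw_Lw_R^{\mathsf T}-\frac{\eta}{g_q}g_Lg_R^{\mathsf T}\Big\|\le5(e_L\nu_R+\nu_Le_R)=O(N\zeta/\eta).$$

The computed value of $g_q$ has modulus at least $\eta/10$, so the computed $c_I$ has error $O(\zeta/\eta)$. Projecting it onto the unit disc does not increase this error. We treat the entries of $Y_0$ in the same way.

Intervals on one level are disjoint, so each $Y_k$ has operator-norm error $O(N\zeta/\eta)$. Summing over levels gives $O(nN\sqrt\xi/\eta^2)$. This is at most $\delta$ for some $b=O(\log(N/(\eta\delta)))$. All computed quantities are deterministic functions of the control bits, so the work registers are uncomputed exactly. ∎

## B Appendix: The Classical Lower Bound

We use the Gaussian Distinguishing theorem of Aaronson and Ambainis [24, Theorem 2], which underlies their Forrelation bound. Take $M$ unit vectors whose pairwise inner products have modulus at most $\gamma$. An algorithm may query one number for each vector. These numbers are either independent standard Gaussians, or the inner products of the vectors with a single standard Gaussian vector $\Psi$. The theorem states that distinguishing the two cases with bounded error takes $\Omega(\gamma^{-1}/\log(M/\gamma))$ classical queries.

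**Step 1: nearly orthogonal vectors.** Take unit masses, unit couplings and no wall springs, and use unscaled time. The stiffness matrix $F$ is the Laplacian of the path. At time $N$ the velocities are $C\sigma$, where $C=\cos(N\sqrt F)$.

On the infinite chain, the cosine propagator has symbol

$$\cos\big(2t\sin(\theta/2)\big)=\sum_{l\in\mathbb Z}J_{2l}(2t)e^{il\theta},$$

where $J_\nu$ is the Bessel function. Reflecting at the two free ends gives

$$\cos(t\sqrt F)_{jk}=\sum_{r\in\mathbb Z}\Big(J_{2(j-k+2rN)}(2t)+J_{2(j+k+1+2rN)}(2t)\Big).$$

Let $t\in\{N,2N\}$. Only $O(1)$ terms have order $|\nu|<16N$, and each obeys Landau's bound $|J_\nu(x)|\le0.79\,x^{-1/3}$ [25]. The others satisfy $|J_\nu(2t)|\le t^{|\nu|}/|\nu|!\le2^{-|\nu|}$. Every entry of $\cos(t\sqrt F)$ is therefore $O(N^{-1/3})$.

Since $C^2=\frac12(\mathbb I+\cos(2N\sqrt F))$, the rows $C_j$ of $C$ satisfy

$$C_j\cdot C_k=\tfrac12\delta_{jk}+O(N^{-1/3}).$$

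Put $u_j=C_j/\|C_j\|$. The $N$ standard basis vectors and the $N$ vectors $u_j$ meet the hypothesis of the theorem, with $M=2N$ and $\gamma=O(N^{-1/3})$.

**Step 2: the reduction.** Let $a_j$ be the number attached to the $j$-th basis vector, and $a'_j$ the number attached to $u_j$. Define

$$\sigma_j=\mathrm{sign}\,a_j,\qquad\mathcal V=\{j:|a'_j|\ge1\}.$$

Each query to $\sigma$ or $\mathcal V$ costs one Gaussian query. With $X_j=u_j\cdot\sigma$ and $T=N/2$, we have at time $N$

$$\frac{E_{\mathcal V}}T=\frac1N\sum_j\|C_j\|^2Z_j,\qquad Z_j=X_j^2\,\mathbf 1\big[|a'_j|\ge1\big]. \tag{8}$$

**Step 3: the two cases have different energies.** In the independent case, $X_j$ is a weighted sum of random signs that are independent of all the $a'_k$. In the correlated case,

$$(X_j,a'_j)=\sum_i(u_j)_i\,(\mathrm{sign}\,\Psi_i,\ \Psi_i).$$

The coefficients $(u_j)_i$ and the inner products $u_j\cdot u_k$ for $j\ne k$ tend to zero uniformly. The multivariate Lindeberg central limit theorem therefore applies along any sequence of pairs $j\ne k$. It shows that $(X_j,a'_j)$ and $(X_k,a'_k)$ converge jointly to two independent pairs of standard Gaussians. The correlation within each pair is $\rho=0$ in the independent case and $\rho=\mathbb E|\Psi_i|=\sqrt{2/\pi}$ in the correlated case.

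All moments of $X_j$ are uniformly bounded by Khintchine's inequality, and the discontinuities of $Z_j$ have limiting probability zero. Hence, uniformly in $j\ne k$, we have $\mathrm{Cov}(Z_j,Z_k)\to0$ and

$$\mathbb EZ_j\to(1-\rho^2)P+\rho^2\big(P+2\varphi(1)\big)=P+2\rho^2\varphi(1).$$

Here $\varphi$ is the standard Gaussian density, $\varphi(1)=0.2419\ldots$, and $P=\int_{|x|\ge1}\varphi=0.3173\ldots$.

By Chebyshev's inequality, the ratio (8) converges in probability to $P/2+\rho^2\varphi(1)$. This limit is below $0.16$ in the independent case and above $0.31$ in the correlated case. An estimator with error $0.05$, repeated a constant number of times, thus distinguishes the two cases. It must make $\Omega(N^{1/3}/\log N)$ queries, which completes the proof of Theorem 3. ∎
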